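# The phase diagram of Romans-mass-driven flows on the D2-brane

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Romans mass drives the theory on D2-branes into superconformal Chern–Simons-matter phases. The dual SU(3)-invariant BPS domain walls of dyonic ISO(7) supergravity are known mostly through numerical examples. We determine analytically which of them exist. The D2-brane admits one SU(3)-invariant supersymmetric mass parameter $\mu$, and we prove that a flow to an AdS$_4$ vacuum exists for every real $\mu$. The infrared phase is necessarily $\mathcal N=2$ for $\mu>0$, G$_2$-invariant for $\mu=0$, and $\mathcal N=1$ with SU(3) symmetry for $\mu<0$. The limits $\mu\to\pm\infty$ yield new domain walls, which join a recently found scale-covariant background to two different AdS$_4$ vacua. We also prove that the resulting list of connections is complete.

## 1 Introduction

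Three-dimensional $\mathcal N=8$ super-Yang–Mills (SYM), the theory on a stack of D2-branes, is not conformal. A Romans mass adds a Chern–Simons term [1], and the deformed theory can flow to a superconformal fixed point [2]. At large rank such flows are domain walls of maximal $D=4$ supergravity with a dyonic ISO(7) gauging [3], whose solutions uplift on $S^6$ to massive type IIA [2, 4].

Guarino, Tarrío and Varela [5] studied the SU(3)-invariant sector of this theory. It has three supersymmetric AdS$_4$ vacua: an $\mathcal N=2$ vacuum with $\mathrm{SU}(3)\times\mathrm U(1)$ symmetry, and $\mathcal N=1$ vacua with G$_2$ and SU(3) symmetry. By numerical shooting they found a flow from the D2-brane to the G$_2$ vacuum, families of flows to the other two vacua, and flows from G$_2$ to each of these. They also gave the trajectory of an $\mathcal N=2$ flow analytically. The G$_2$-invariant equations had been studied in ten dimensions in [6], and a similar web for M2-branes was constructed in [7].

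This web has since been enlarged, again numerically. Flows to the $\mathcal N=3$ vacuum appear in [8]. Non-supersymmetric walls appear in [9], where a search for a wall between the SU(3) and $\mathcal N=2$ vacua found none. The massless theory has scale-covariant backgrounds besides the D2-brane [10, 11]. In particular, Bobev, Bomans and Gautason [10] found a supersymmetric one with SU(3) symmetry, labelled Z597968, and a flow to it from the D2-brane. We denote this background and its parity image by $S_\pm$.

These constructions do not say which ultraviolet (UV) couplings lead to a conformal phase, which phase they select, or whether connections have been missed. We answer these questions for SU(3)-invariant BPS walls at fixed positive Romans mass. Call a flow *regular* if it is non-constant and tends to an AdS$_4$ vacuum in the infrared (IR). A flow with D2-brane asymptotics carries a mass parameter $\mu$, defined in (3.1). Our results are the following.

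**(I) Phase diagram.** *For every $\mu\in\mathbb R$ there is a regular flow with D2-brane asymptotics and mass parameter $\mu$. Every such flow ends at the $\mathcal N=2$ vacuum if $\mu>0$, at the G$_2$ vacuum if $\mu=0$, and at the SU(3) vacuum if $\mu<0$. The flow with $\mu=0$ is unique.*

**(II) Complete list of connections.** *Followed towards the UV, a regular flow either reaches a zero of the superpotential, where the scale factor stops growing, or has one of the limits below. Every entry occurs.*

| IR vacuum | UV limits |
|---|---|
| $\mathcal N=2$ | D2-brane, G$_2$ vacuum, $S_+$ |
| G$_2$ | D2-brane |
| SU(3) | D2-brane, G$_2$ vacuum, $S_-$ |

To our knowledge, the full range and the sign rule in (I), the two flows from $S_\pm$, and the completeness of the table are new. The proofs use no numerical input. They rest on the description of domain walls as gradient flows [12], whose topological use goes back to [13].

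Section 2 sets up the equations. Section 3 proves (I) and section 4 proves (II). Section 5 discusses the results, and three appendices contain the estimates.

## 2 The SU(3)-invariant sector

### 2.1 Flow equations and AdS fixed points

We use upper-half-plane scalars $t=x+iv$ and $u=w+iy$. The disk variables of [5] are $z=(t-i)/(t+i)$ and $\zeta_{12}=(u-i)/(u+i)$. With $c=m/g>0$, define
$$
W=t^3+6tu^2+c,\qquad h=\frac{|W|}{v^{3/2}y^2}. \tag{2.1}
$$
The real superpotential of [5] is $gh/4$. For the metric $dr^2+e^{2A}dx_{1,2}^2$ one has $dA/dr=gh/4$, so we can use $A$ as the flow parameter. It increases towards the UV, and a prime denotes $d/dA$. The BPS equations are
$$
t'=2iv-4v^2\,\overline{\left(\frac{t^2+2u^2}{W}\right)},\qquad 
u'=2iy-12y^2\,\overline{\left(\frac{tu}{W}\right)}. \tag{2.2}
$$
The right-hand side is $-2\nabla\log h$ for the complete metric $\frac{3}{2v^2}|dt|^2+\frac{2}{y^2}|du|^2$. Hence $h$ decreases strictly along non-constant trajectories. The surface $t=u$ is invariant and describes G$_2$-symmetric flows.

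We take two facts from [3, 5]. First, the scalar potential
$$
V=\tfrac18g^2\left(2|\nabla h|^2-3h^2\right) \tag{2.3}
$$
is unchanged if $h$ is replaced by $\tilde h(t,u)=h(t,-\bar u)$. Second, the fixed points of (2.2), and the rates $\lambda$ of their linearised modes $e^{\lambda A}$, are as follows.

| Vacuum | $t/c^{1/3}$ | $u/c^{1/3}$ | $\lambda$ |
|---|---|---|---|
| $\mathcal N=2$ | $\frac{1+i\sqrt3}2$ | $\frac i{\sqrt2}$ | $\frac{-1\pm\sqrt{17}}2,\ \frac{-3\pm\sqrt{17}}2$ |
| G$_2$ | $\frac{1+i\sqrt{15}}{2^{7/3}}$ | $\frac{1+i\sqrt{15}}{2^{7/3}}$ | $-1\pm\sqrt6,\ -1\pm\frac1{\sqrt6}$ |
| SU(3) | $\frac{-1+i\sqrt{15}}4$ | $\frac{\sqrt3+i\sqrt5}4$ | $-1\pm\sqrt6$, each twice |

The growing mode at G$_2$ is tangent to $t=u$.

Regular flows are the trajectories in the unstable manifolds of these points. There are two of them at G$_2$. At each of the other vacua they form a circle, which we realise as a level set of $h$ in the unstable manifold, close to the vacuum.

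### 2.2 Fixed points at infinity

To include the UV region, introduce
$$
q=\frac xv,\quad p=\frac wy,\quad \rho=\frac{v^2}{y^2},\quad \epsilon=\frac c{vy^2},\qquad d=p-q,\quad Q=3q+4p,
$$
$$
\hat W=\frac W{vy^2}=\rho(q+i)^3+6(q+i)(p+i)^2+\epsilon .
$$
With $\tau=t^3/W$ and $\eta=6tu^2/W$, equations (2.2) read
$$
\begin{aligned}
q'&=-2q-4\,\mathrm{Im}\left(\tau+\tfrac\eta3\right), & (\log|t|)'&=\frac{2-4\,\mathrm{Re}(\tau+\frac\eta3)}{1+q^2},\\
p'&=-2p-2\,\mathrm{Im}\,\eta, & (\log|u|)'&=\frac{2-2\,\mathrm{Re}\,\eta}{1+p^2}.
\end{aligned} \tag{2.4}
$$
They close on $(q,p,\rho,\epsilon)$ and are analytic on $\mathcal M=\{\rho>0,\ \epsilon\ge0,\ \hat W\ne0\}$. The invariant boundary $\epsilon=0$ describes the massless theory modulo its scaling symmetry. Two consequences are
$$
Q'=-2Q+12\,\mathrm{Im}(c/W),\qquad d'=a_1d-a_2(\rho-1), \tag{2.5}
$$
where
$$
a_1=-2+\frac{56\rho(1+q^2)(1+qp)-4\epsilon(4q+d)}{|\hat W|^2},\qquad a_2=\frac{4\epsilon(1-3q^2)}{|\hat W|^2}.
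$$

Fixed points with $\epsilon=0$ therefore lie in the invariant plane $\Pi=\{\epsilon=Q=0\}$. Appendix A shows that there are exactly three.

The first is the D2-brane, at $q=p=0$ and $\rho=1$. It is a sink, with rates $-\frac67,-\frac67,-\frac87,-2$.

The other two are $S_\pm$, at
$$
p=\mp p_*,\qquad q=\pm\tfrac43p_*,\qquad p_*^2=\frac{3\sqrt{1569}-81}{280}. \tag{2.6}
$$
Each is hyperbolic, with a one-dimensional unstable manifold contained in $\Pi$. One branch of this manifold tends to the D2-brane, and the other reaches a zero of $\hat W$.

## 3 SYM to CFT flows

### 3.1 Generalities

We call a trajectory *captured* if it reaches a zero of $\hat W$ at finite $A$. The following statement is proved in appendix B.

**Proposition 1.** *As $A$ increases, a trajectory with $c>0$ is either captured or converges in $\mathcal M$ to one of the six fixed points above. The captured points and the zeros of $\hat W$ together form an open subset of $\{\rho>0,\epsilon\ge0\}$.*

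The basin of the D2-brane is also open. In it, deviations from the fixed point are $O(e^{-A/2})$, locally uniformly. Both $\epsilon'/\epsilon$ and $a_1$ equal $-\frac67+O(e^{-A/2})$, and $a_2=O(\epsilon)$. By (2.5), the limits
$$
\epsilon_\infty=\lim e^{6A/7}\epsilon,\qquad d_\infty=\lim e^{6A/7}d
$$
exist and depend continuously on the initial point. Moreover $\epsilon_\infty>0$ exactly when $\epsilon>0$. In that case we define
$$
\mu=\lim_{A\to\infty}\frac{v^3(q-p)}{c}=-\frac{d_\infty}{\epsilon_\infty}. \tag{3.1}
$$
In terms of the constant $c_3$ in the UV expansion of [5], $\mu=-7c_3/2^{19}$. It measures the SU(3)-invariant, G$_2$-breaking mass deformation of SYM in units of the Chern–Simons deformation.

The behaviour of $\mu$ at the edge of the basin is simple.

**Lemma 2.** *Let points $P_n$ with $\epsilon>0$, in the basin of the D2-brane, converge to $P\in\mathcal M$.*

1. *If the trajectory of $P$ tends to G$_2$, then $\mu(P_n)\to0$.*
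2. *If it tends to $S_\pm$, or if $P\in\Pi$ has $\pm p<0$ and flows to the D2-brane, then $\mu(P_n)\to\pm\infty$.*

*Proof.* Suppose first that $P\in\Pi$ flows to the D2-brane. Along its trajectory $d=7p/3$ and $d'=a_1d$. So $d_\infty$ is non-zero with the sign of $p$, while $\epsilon_\infty=0$. The claim follows from (3.1).

In the other cases, the trajectories of $P_n$ pass arbitrarily close to a hyperbolic saddle without converging to it. Every subsequence of them therefore accumulates on an unstable branch. This branch is not captured, because capture is an open condition. For $S_\pm$ it is then the branch going to the D2-brane, and the previous case applies. For G$_2$ it lies in $t=u$, so by Proposition 1 it tends to the D2-brane, with $\mu=0$. ∎

### 3.2 Trapping regions

We first compare the two superpotentials. Let $\Delta=\tilde h-h$ and $\gamma=c-2x|t|^2$. From (2.1),
$$
\tilde h^2-h^2=\frac{48\,w\gamma}{v^2y^3}.
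$$
Since $h$ and $\tilde h$ give the same potential (2.3), wherever both are non-zero we have
$$
\Delta'+\left(3+\frac{3\Delta}{2h}\right)\Delta=\frac{|\nabla\Delta|^2}{h}\ \ge 0. \tag{3.2}
$$
A positive $\Delta$ thus stays positive as $A$ increases. Consequently the regions
$$
\Omega_+=\{w>0,\ \gamma>0\},\qquad \Omega_-=\{w<0,\ \gamma<0\}
$$
are forward invariant. So is the intersection of their closures, $\Sigma=\{w=\gamma=0\}$. This is the surface that carries the $\mathcal N=2$ flow of [5].

The G$_2$ and SU(3) vacua lie in $\Omega_+$, and the $\mathcal N=2$ vacuum lies in $\Sigma$. Equation (3.2) has two consequences at the latter.

- *Regular flows from the $\mathcal N=2$ vacuum lie in $\Omega_+$, $\Omega_-$ or $\Sigma$.* Near the vacuum, $\Delta\exp\int(3+3\Delta/2h)\,dA$ is non-decreasing and tends to zero in the IR. Hence $\Delta\ge0$. If $\Delta$ vanishes at some point, then $\Delta$ and $\nabla\Delta$ vanish at all earlier points, which is possible only on $\Sigma$.
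- *No trajectory in $\Omega_+$ converges to the $\mathcal N=2$ vacuum in the UV.* By (3.2), $\Delta$ would be bounded below by a multiple of $e^{-4A}$. But $\Delta$ vanishes quadratically at the vacuum, so the rates in section 2.1 give $\Delta=O(e^{-5A})$.

Further invariant regions come from
$$
E_t=\mathrm{Im}(W\bar t),\qquad M=\mathrm{Im}\big(W(2\bar u-\bar t)\big).
$$
Write $W_t,W_u$ for the derivatives of $W$, and put $k=\left(\frac43v^2|W_t|^2+y^2|W_u|^2\right)/|W|^2$. Then (2.2) gives
$$
W'=2i(vW_t+yW_u)-kW, \tag{3.3}
$$
and direct substitution yields
$$
\begin{aligned}
(\mathrm{Im}W)'&=(2-k)\,\mathrm{Im}W-4v(v^2+6y^2),\\
E_t'&=(2-k)E_t+32v^2wy,\\
M'&=(2-k)M+8vy\left[3(q-p)(v^2+y^2)+2p(v^2-2vy+3y^2)\right].
\end{aligned} \tag{3.4}
$$

**Proposition 3.** *Let $R(d)=1+2d+2d^2+d^3$. The regions*
$$
\begin{aligned}
\mathcal R_+&=\Omega_+\cap\{\mathrm{Im}W<0,\ M>0,\ d<0,\ \rho>1\},\\
\mathcal R_-&=\Omega_+\cap\{\mathrm{Im}W<0,\ E_t>0,\ d>0,\ \rho<R(d)\}
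\end{aligned}
$$
*are forward invariant. A trajectory in $\mathcal R_\pm$ that tends to the D2-brane has $\pm\mu>0$.*

*Proof.* Consider a first exit. By (3.4), the conditions on $\mathrm{Im}W$, $M$ and $E_t$ cannot fail there. The locus $d=0$, $\rho=1$ is the invariant surface $t=u$, which cannot be reached at finite $A$. Three faces remain.

On $d=0$ one has $\mathrm{Im}\hat W=-(\rho+6)(1-3q^2)$, so $a_2>0$. By (2.5), $d'$ has the sign of $1-\rho$. This points inwards for both regions.

On the face $\rho=1$ of $\mathcal R_+$, equation (2.2) gives
$$
(v-y)'=\frac{4v^2(x-w)M}{|W|^2}>0,
$$
which also points inwards.

On the face $\rho=R(d)$ of $\mathcal R_-$, appendix C shows that $(R(d)-\rho)'>0$. This proves invariance.

Close to the D2-brane, (2.5) gives $|d|'\ge a_1|d|$ in $\mathcal R_+$. In $\mathcal R_-$ it gives $d'\ge(a_1-3a_2)d$, since $\rho-1<3d$ for small $d$. In both cases $e^{6A/7}|d|$ stays bounded away from zero. So $d_\infty$ is non-zero and has the sign of $d$. ∎

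### 3.3 Flow into the G$_2$ phase

The two regular flows from G$_2$ lie in the surface $t=u$. By Proposition 1, each tends either to the D2-brane or to the only zero of $W$ on this surface, $t=(c/7)^{1/3}e^{i\pi/3}$.

They cannot have the same endpoint. If they did, they would bound a compact region in the $(q,\epsilon)$ half-plane. This region would contain one of the two trajectories in the surface that converge to G$_2$ in the UV. Follow that trajectory backwards. It stays in the region, and $h^2=|\hat W|^2(\epsilon/c)^{1/3}$ increases along it. It must therefore converge to a second AdS fixed point with $t=u$, and there is none.

Hence exactly one regular flow joins G$_2$ to the D2-brane. It has $d\equiv0$ and so $\mu=0$.

### 3.4 Flows into the $\mathcal N=2$ phase

**The sign of $\mu$.** At the $\mathcal N=2$ vacuum,
$$
W=-\tfrac32c(1+i\sqrt3),\qquad M>0,\qquad d=-1/\sqrt3,\qquad \rho=\tfrac32 .
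$$
Regular flows that leave it inside $\Omega_+$ therefore lie in $\mathcal R_+$. If they reach the D2-brane, they have $\mu>0$. Flows in $\Omega_-$ or $\Sigma$ have $p\le0$ and $2x|t|^2\ge c$, so (3.1) gives $\mu\ge\frac12$. Note that $d<0$ along all these flows.

**The flows in $\Sigma$.** Use $q>0$ and $y$ as coordinates on $\Sigma$. There $|t|$ is a decreasing function of $q$, and $W=-t\Lambda$ with $\Lambda=6y^2+v^2-3x^2$. The equations reduce to
$$
q'=\frac{6q\,(|t|^2-2y^2)}{\Lambda},\qquad y'=\frac{2yv^2(1-3q^2)}{\Lambda}. \tag{3.5}
$$
The vacuum is a saddle of (3.5). Its two unstable branches enter the sectors $\{q'<0,\ y'>0\}$ and $\{q'>0,\ y'<0\}$, which are forward invariant while $\Lambda>0$.

On the first branch $\Lambda>6y^2$, with $y$ increasing. It is not captured, so it tends to the D2-brane, with $\mu=\frac12$. On the second branch $q$ increases from $1/\sqrt3$. By Proposition 1 it is captured.

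**All positive $\mu$.** These two flows cut the circle of regular flows into two open arcs. The unstable manifold is not tangent to $\Sigma$ at the vacuum, because $\Sigma$ contains a stable direction. So one of $w,\gamma$ changes sign across the curve in which they meet. One arc therefore lies in $\Omega_+$ and the other in $\Omega_-$.

Move along either arc from the flow with $\mu=\frac12$, up to the first flow that does not tend to the D2-brane. Such a flow exists, since the far end of the arc is captured. It is not itself captured, because capture is an open condition.

In $\Omega_+$ it has $p>0$ and $d<0$, so by Proposition 1 it tends to G$_2$. In $\Omega_-$ it has $p<0$, so it tends to $S_+$. By Lemma 2, $\mu$ tends to $0$ along the first arc and to $+\infty$ along the second. By continuity every $\mu>0$ is attained.

### 3.5 Flows into the SU(3) phase

At the SU(3) vacuum,
$$
W=-\tfrac{c}{16}(15+9i\sqrt{15}),\qquad E_t>0,\qquad d=4/\sqrt{15},\qquad\rho=3 .
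$$
It lies in $\mathcal R_-$, and so do all regular flows from it. Those that reach the D2-brane have $\mu<0$.

There is now no explicit flow from which to start a continuity argument. We use a winding number instead.

Suppose that some $\mu_0<0$ is not attained on the circle of regular flows. The attained values form a closed subset of $(-\infty,0)$. This follows from compactness of the circle, Proposition 1 and Lemma 2. So a whole interval $[\mu_0-\delta,\mu_0+\delta]\subset(-\infty,0)$ is missed.

Choose a continuous function $F(\mu)$ equal to $1$ for $\mu\le\mu_0-\delta$ and to $0$ for $\mu\ge\mu_0+\delta$. Define $\Phi:\Omega_+\to S^1$ by
$$
\Phi=\begin{cases}e^{2\pi iF(\mu)}&\text{on trajectories tending to the D2-brane},\\ 1&\text{elsewhere, including the zeros of }W.\end{cases}
$$
This map is constant along trajectories.

**$\Phi$ is continuous.** This is clear on the D2-brane basin and on the captured set, which are open. By Lemma 2, $\Phi=1$ near any point flowing to G$_2$ or $S_-$.

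It follows from our assumption that $\Phi=1$ on a neighbourhood of the circle of regular flows from the SU(3) vacuum. A trajectory passing sufficiently close to that vacuum either converges to it or crosses this neighbourhood. So $\Phi=1$ also near any point flowing to the SU(3) vacuum. By Proposition 1 and section 3.2, no other case occurs in $\Omega_+$.

**$\Phi$ winds around a loop.** Let $U$ be a small neighbourhood of the D2-brane point, contained in its basin, with $U\cap\Omega_+$ connected. We build a loop in $\Omega_+$ from four pieces.

1. Take a path in $\Pi\cap\{p>0\}$ from a point of $U$ to the zero of $\hat W$ in that half-plane. By appendix A, every other point of this path is captured or flows to $S_-$ or to the D2-brane. Displace the path to sufficiently small $\epsilon>0$, keeping its endpoint on $W=0$. It then lies in $\Omega_+$. By Lemma 2 and the openness of capture, it has $\Phi=1$ throughout and starts at $\mu<\mu_0-\delta$.

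2. Continue within $\{W=0\}\cap\Omega_+$ to the zero with $t=u$. This set is connected. Indeed, $W=0$ means $6u^2=-(t^2+c/t)$, whose imaginary part is $v\gamma/|t|^2$. So the set is a graph over the connected domain $\{\gamma>0\}$ of the $t$-plane. Here $\Phi=1$.

3. Return to $U$ within the connected set $\{t=u\}\cap\Omega_+$. Here $\Phi=1$, since $\mu=0$ wherever it is defined.

4. Close the loop inside $U\cap\Omega_+$. Along this piece $F(\mu)$ goes continuously from $0$ to $1$.

The winding number of $\Phi$ around the loop is one. But $\gamma>0$ is a condition of the form $x<x_0(v)$, so $\Omega_+$ is contractible. This contradiction shows that every $\mu<0$ is attained.

Together, sections 3.3–3.5 prove (I).

## 4 CFT to CFT flows and flows from $S_\pm$

We now prove (II). The G$_2$ row was settled in section 3.3, and the D2-brane entries in sections 3.4 and 3.5.

**Completeness.** Since $h$ decreases strictly, no flow returns to the vacuum it left. Regular flows from the $\mathcal N=2$ vacuum have $d<0$. They cannot tend to the SU(3) vacuum or to $S_-$, where $d>0$. Regular flows from the SU(3) vacuum have $d>0$. They cannot tend to the $\mathcal N=2$ vacuum or to $S_+$, where $d<0$. Proposition 1 leaves only the entries in the table.

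In particular, no SU(3)-invariant BPS wall of (2.2) joins the $\mathcal N=2$ and SU(3) vacua, although their cosmological constants would allow one.

**Existence.** The flows joining the $\mathcal N=2$ vacuum to G$_2$ and to $S_+$ were obtained in section 3.4.

For the SU(3) vacuum, take regular flows with $\mu\to0$, or with $\mu\to-\infty$. Let $P$ be a limit point on the circle. The trajectory of $P$ is not captured, because capture is an open condition. It does not tend to the D2-brane, since $\mu$ would then be continuous at $P$, finite and strictly negative.

So it tends to G$_2$ or to $S_-$. By Lemma 2 it tends to G$_2$ in the first case and to $S_-$ in the second. This completes the proof of (II).

## 5 Discussion

The SU(3)-invariant flows on the D2-brane are organised by a single line of couplings. The G$_2$ theory sits at $\mu=0$ and separates the $\mathcal N=2$ phase from the SU(3) phase. Supersymmetry is enhanced along the flow of [5] at $\mu=\frac12$.

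The degeneration through the G$_2$ vacuum found in [5] is the limit $\mu\to0^\pm$. It accounts for one end of each family. At the other end, $\mu\to\pm\infty$, the mass deformation acts first and drives SYM towards $S_\pm$. The Romans mass takes over only at lower energies.

Parity, $(t,u,c)\to(-\bar t,-\bar u,-c)$, exchanges $S_+$ and $S_-$. The new flows can therefore be read as deformations of the single background Z597968 of [10]. One sign of the Chern–Simons level drives it to the $\mathcal N=2$ theory, and the opposite sign drives it to the $\mathcal N=1$ SU(3) theory. All these walls uplift to massive type IIA by [2, 4].

We have not shown that the regular flow at a given $\mu\ne0$ is unique, nor that the connecting flows of section 4 are. The sign rule and the table hold however many there are. Our results concern SU(3)-invariant BPS walls, so they do not constrain the less symmetric flows of [8] or the non-supersymmetric walls of [9].

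## A The massless plane

On $\Pi$ use the coordinates $\sigma=\log|t/u|$ and $p$. Then $q=-4p/3$ and $\eta=1-\tau$, and
$$
\frac{\tau}{1-\tau}=\tfrac16e^{2(\sigma+i\kappa)},\qquad \kappa=\arctan p+\arctan\tfrac{4p}3 .
$$
The function $\hat W$ has one zero in each half-plane $\pm p>0$. Equations (2.4) become
$$
\sigma'=2K\big(a(p)-\mathrm{Re}\,\tau\big),\qquad p'=-2p+2\,\mathrm{Im}\,\tau, \tag{A.1}
$$
where
$$
K=\frac{d\kappa}{dp},\qquad a(p)=\frac{3(1+p^2)}{7(3+4p^2)}.
$$
The line $p=0$ is invariant, and all of it flows to the D2-brane.

**Fixed points.** A fixed point has $\tau=a(p)+ip$. Requiring $\tau/(1-\tau)$ to be a real multiple of $e^{2i\kappa}$ gives
$$
p\,(1+p^2)(9+16p^2)(280p^4+162p^2-27)=0 .
$$
The real roots are $0$ and $\pm p_*$. The multiple is positive at $\pm p_*$ because $4p_*^2<3$. This gives the three fixed points of section 2.2.

At each of them (2.4) gives $(\log v)'=6/(21+28p^2)>0$. The rates transverse to $\Pi$ are therefore $-2$ and $-18/(21+28p^2)$, both negative. The exponent of [10] equals $3/(9+14p^2)$ in these variables. At $p_*$ this is $(\sqrt{1569}-33)/24$, which identifies $S_\pm$ with Z597968.

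**Linearisation.** Put $B=B_1+iB_2=2\tau(1-\tau)$, so that $d\tau=B(d\sigma+iK\,dp)$. The divergence of (A.1) is $-2$ everywhere. At a fixed point the Jacobian determinant is
$$
4K\left(B_1-K|B|^2-B_2\,\frac{da}{dp}\right).
$$
At the D2-brane this gives the rates $-\frac67$ and $-\frac87$.

At $S_\pm$ we have $0.13<p_*^2<0.14$. Hence $K>1.9$, $|da/dp|<0.04$ and $|B|>\frac{12}7p_*>0.6$. So $K|B|>1+|da/dp|$, the determinant is negative, and $S_\pm$ are hyperbolic saddles.

**Global behaviour.** No simple closed curve in $\Pi$ can consist of trajectories and their endpoints. The backward flow would map its interior into itself for all times, since zeros of $\hat W$ repel the backward flow by appendix B. But the backward flow expands area, because the divergence is $-2$.

In particular, there are no periodic orbits or homoclinic loops. Uncaptured trajectories in $\Pi$ have compact closure in $\mathcal M$, by the estimates of appendix B. The Poincaré–Bendixson theorem [14] states that, with finitely many fixed points, a compact planar limit set is a fixed point, a periodic orbit, or a set of fixed points joined by trajectories. Here the D2-brane is a sink and each invariant half-plane contains one saddle. So every uncaptured trajectory converges to a fixed point.

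Finally, the two unstable branches of $S_\pm$ cannot share an endpoint. One therefore tends to the D2-brane and the other is captured. The first is the flow found numerically in [10].

## B Ultraviolet behaviour of a general trajectory

We prove Proposition 1. Below, $C$ denotes positive constants.

**Capture.** Put $n=|W|\sqrt k$, which is comparable to $v|W_t|+y|W_u|$. We have $y|W_u|=12y|t||u|$, and the identities
$$
2v^3=\mathrm{Im}W-v\,\mathrm{Re}W_t-12xwy,\qquad 6xv^2=v\,\mathrm{Im}W_t-12vwy .
$$
They imply
$$
v^2|t|+y|t||u|\le C(|W|+n). \tag{B.1}
$$
Thus $n\neq0$ at every zero of $W$. Also $v^2|W_{tt}|$, $vy|W_{tu}|$ and $y^2|W_{uu}|$ are all bounded by $C(|W|+n)$.

Let $\xi=|W|/n$. The speed of the flow (2.2) is at most $C(1+1/\xi)$. For $\xi\le1$, the bounds on second derivatives give $|n'|\le Cn/\xi$, while (3.3) gives $|W|'\le Cn-n/\xi$. Hence
$$
\xi'\le C-1/\xi .
$$
There is therefore a universal $\xi_0>0$ such that $\xi\le\xi_0$ implies $(\xi^2)'\le-1$. Such a trajectory reaches $\xi=0$ at finite $A$. Its length is finite, since $\int dA/\xi$ converges, so it ends at a zero of $W$.

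The set $\{\xi<\xi_0\}$ is an open neighbourhood of the zeros, including those with $\epsilon=0$. This proves that capture is an open condition.

**Compactness.** An uncaptured trajectory has $\xi>\xi_0$. Its speed is bounded, so it exists for all later $A$. By (B.1) and the monotonicity of $h$,
$$
v^3+y|t||u|\le C|W|\le C\,v^{3/2}y^2 .
$$
It follows that $v$, $y$ and $|\hat W|$ are bounded below by positive constants. So $\epsilon$ and $c/W$ are bounded, and by (2.5) so is $Q$.

If $|p|$ is large, then $|q|$ is large too. Both $t^2$ and $u^2$ are then close in phase to the positive real axis, so $|t^2+6u^2|\ge6|u|^2$. This gives $|\eta|\le|W-c|/|W|\le C$. The equation for $p$ in (2.4) now bounds $p$, and hence $q$.

It remains to bound $\rho$, or equivalently $\sigma=\log|t/u|$.

- As $\rho\to\infty$, we have $\tau\to1$ and $\eta\to0$. Then (2.4) gives $\sigma'\to-2/(1+q^2)-2/(1+p^2)<0$.
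- As $\rho\to0$, we have $y\to\infty$, so $\epsilon\to0$, $\tau\to0$ and $\eta\to1$. Then $\sigma'\to2/(3+3q^2)>0$.

Thus $\sigma$ is bounded, and the trajectory has compact closure in $\mathcal M$. For trajectories in $\Pi$ the same argument applies with $c=Q=0$, and the lower bounds on $v$ and $y$ are not needed.

**Convergence.** We have $h^2=|\hat W|^2/v$. If $h$ has a positive limit, then $v$ is bounded. The gradient flow then stays in a compact part of the scalar manifold and converges to one of the three vacua.

Otherwise $v\to\infty$, so $\epsilon\to0$ and, by (2.5), $Q\to0$. The limit set is then a compact invariant subset of $\Pi$. By appendix A it contains a fixed point. If it contains the D2-brane, which is a sink, the trajectory converges there.

Suppose instead that it contains $S_\pm$. The Butler–McGehee lemma [15] states that a compact limit set containing a hyperbolic fixed point either equals that point or contains a further point of its unstable manifold. In the second case the limit set would contain a whole unstable branch with its endpoint. The captured branch is excluded by compactness in $\mathcal M$. The other branch would put the D2-brane in the limit set, forcing convergence there. So the trajectory converges to $S_\pm$. ∎

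## C The boundary of $\mathcal R_-$

Consider a point of $\Omega_+$ with
$$
\mathrm{Im}W<0,\qquad E_t>0,\qquad d>0,\qquad \rho=R(d)=1+2d+2d^2+d^3 .
$$
Put $\ell=2R/(dR/dd)$. Explicitly,
$$
\ell=\frac{2+4d+4d^2+2d^3}{2+4d+3d^2},\qquad \max\left(1,\tfrac{2d}3\right)\le\ell\le1+\tfrac{2d}3 . \tag{C.1}
$$
The derivative $(R(d)-\rho)'$ has the sign of $d'-\ell\,(\log(v/y))'$. We show that this is positive.

Write $\hat W=-j\,(q+\vartheta+i)$. The conditions $\mathrm{Im}W<0$ and $E_t>0$ say that $j>0$ and $\vartheta>0$. Expanding $\hat W$ gives
$$
j=(\rho+6)(1-3q^2)-24qd-6d^2,\qquad j\vartheta=2(1+q^2)(\rho q+6p)-\epsilon . \tag{C.2}
$$
From (2.2),
$$
d'-\ell\,(\log(v/y))'=-2d+4\,\mathrm{Im}(Y/\hat W),
$$
where
$$
Y=\rho(q+i)^3-(q+i)(p+i)^2-\ell\left[\rho(q+i)^2+2(p+i)^2-3(q+i)(p+i)\right].
$$
After multiplication by $|\hat W|^2/4j$, this expression becomes
$$
(1+q^2)\Psi+\vartheta L, \tag{C.3}
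$$
with
$$
\begin{aligned}
\Psi&=2d+(\ell-2q)(\rho-1)-\frac{2\ell d^2}{1+q^2}-\frac{dj}2,\\
L&=(\rho-1)(1-3q^2+2\ell q)+\ell d+4qd+d^2-dqj-\frac{dj\vartheta}2 .
\end{aligned}
$$

**Positivity of $\Psi$.** Replacing $1/(1+q^2)$ by $1$ gives $\Psi\ge d\,\Psi_0$, where
$$
\Psi_0=\ell(2+d^2)-\tfrac32-d+2d^2-\tfrac12d^3-q(4-8d+2d^2)+\tfrac32(\rho+6)q^2 .
$$
By (C.1), $\ell(2+d^2)\ge2+\frac14d^2+\frac12d^3$. Also $\rho+6\ge7+2d^2$. Therefore
$$
\begin{aligned}
\Psi_0&\ge\tfrac12-d+\tfrac94d^2+\left[\tfrac{21}2q^2-(4-8d)q\right]+d^2(3q^2-2q)\\
&\ge\tfrac5{42}+\tfrac{11}{21}d+\tfrac{11}{28}d^2>0 ,
\end{aligned}
$$
where we minimised the last two terms separately over $q$.

**The case $q\ge0$.** Here $j>0$ forces $3q^2<1$. The condition $\gamma>0$ reads $\epsilon>2\rho q(1+q^2)$, so (C.2) gives $j\vartheta<12p(1+q^2)$. Hence
$$
L\ge(\rho-1)\left[1+q\big(2\ell-3q-d(1-3q^2)\big)\right]+\ell d-5d^2-9qd+15q^3d+18q^2d^2+6qd^3 .
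$$
By (C.1), $2\ell-3q-d(1-3q^2)\ge\frac12(1-3q)^2\geq 0$. Thus
$$
L/d\ge(3-9q+15q^3)-(3-18q^2)d+(1+6q)d^2 .
$$
For $0\le q\le1$ we have
$$
3-9q+15q^3\ge3(1-2q)^2,\qquad 3-18q^2\le3(1-4q^2),\qquad 1+6q\ge\tfrac34(1+2q)^2 .
$$
So $L/d\ge3\left[1-2q-\frac12(1+2q)d\right]^2\ge0$, and (C.3) is positive.

**The case $q=-s<0$.** Put $\nu=\rho q+6p=6d-s(\rho+6)$. Since $\epsilon>0$, (C.2) gives
$$
0<j\vartheta<2(1+s^2)\nu,\qquad\text{so}\qquad 0<\nu<6d .
$$
We also have $\rho+6-6d^2=d(d-2)^2+7-2d>0$. Therefore
$$
j=(\rho+6-6d^2)+s(6d+3\nu)>4s\nu,\qquad\text{and so}\qquad 2s\vartheta<1+s^2 . \tag{C.4}
$$
Inserting the bound on $j\vartheta$ into $L$ gives
$$
\begin{aligned}
L\ge{}&(\rho-1+\ell d-5d^2)+s\left[2d(\rho+6)-2\ell(\rho-1)-4d-6d^3\right]\\
&+s^2\left[18d^2-3(\rho-1)\right]-2ds^3(\rho+6).
\end{aligned}
$$
The first bracket is at least $d(3-3d+d^2)>0$. The last term is at least $-12d^2s^2$, because $\nu>0$. Hence
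$$
\frac L{sd}\ge10+4d-2d^2+2d^3-2\ell(2+2d+d^2)-s(6+3d^2).
$$
Adding $2\Psi_0$,
$$
\frac{L+2s\Psi}{sd}\ge(\rho+6)(1+3s^2)-4\ell d+s(2-16d+d^2).
$$
Now $3(\rho+6)s^2-16sd\ge18d^2s^2-16sd\ge-\frac{32}9$. Using (C.1) and $d^3\ge2d^2-d$, the right-hand side is at least
$$
\tfrac{31}9-2d-\tfrac23d^2+d^3\ \ge\ \tfrac{31}9-3d+\tfrac43d^2\ >\ 0 .
$$
Finally, (C.3) equals
$$
(1+s^2-2s\vartheta)\Psi+\vartheta(L+2s\Psi),
$$
which is positive by (C.4). This completes the proof of Proposition 3.
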